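# A one-page proof of the directed Hajnal–Szemerédi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, DeBiasio, Kierstead and Molla proved that every digraph of maximum total degree at most $2k-1$ has an equitable acyclic $k$-colouring. We give a direct, self-contained proof consisting of a cut, a shift along a chain of colour classes, and one use of the pigeonhole principle. The idea is to split the colours into two halves at the outset. The hard case of the classical recolouring argument then never arises. A short addition proves the same authors' conjecture on multigraphs.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. Two opposite arcs are allowed, and they form a cycle of length two. The *degree* of a vertex is its in-degree plus its out-degree, and $\Delta$ and $\delta$ denote the maximum and minimum degree. A vertex set is *acyclic* if it spans no directed cycle. A partition is *equitable* if the sizes of its parts differ by at most one. Parts may be empty.

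We prove the main result of Czygrinow, DeBiasio, Kierstead and Molla [2, Theorems 8 and 7] in both of its forms.

**Theorem 1.** *Every digraph $D$ with $\Delta(D)\le 2k-1$ has an equitable partition into $k$ acyclic sets.*

**Corollary 2.** *Every digraph $G$ on $n=ks$ vertices with $\delta(G)\ge 2(1-1/s)n-1$ contains $k$ disjoint transitive tournaments on $s$ vertices.*

Replacing each edge of a graph by two opposite arcs shows that Theorem 1 contains the Hajnal–Szemerédi theorem [6]: every graph of maximum degree less than $k$ has an equitable proper $k$-colouring.

### Known proofs

The proof in [2] extends the recolouring method of Kierstead and Kostochka [7] and of Kierstead, Kostochka, Mydlarz and Szemerédi [8].

The simplest earlier proof that I know combines two papers from 2026. Chang, DeBiasio, Kierstead, Wei and Yan [1] reduce Theorem 1 to the Hajnal–Szemerédi theorem by choosing a suitable feedback arc set, following work of Aboulker, Oijid, Petit, Rocton and Simon. DeBiasio [4] gives a short proof of the Hajnal–Szemerédi theorem, starting from an extremal cut in the manner of Lovász and Catlin.

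### What is new

The recolouring proofs divide the $k$ colours into two groups. There are $a$ colours whose classes can pass a vertex along to a class that is too small, and there are $b=k-a$ others. A single count suffices when $a\le b+1$. Most of the work in those proofs is needed because $a$ may be larger.

Our observation is that **one can arrange $a\le b+1$ from the start and keep it throughout**. Lovász's partition lemma [9] gives each of two vertex sets about half of the colours. We colour a side that has room, and then move the surplus vertices of the other side into it.

The individual tools are known. The shift and the weighted count come from [7, 8], and vital arcs and their parity come from [2]. An extremal cut is also the first step in [4], although the cut and its use are different here. Everything we need is proved in Section 2. In particular, we do not assume the Hajnal–Szemerédi theorem.

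Section 3 compares the proofs. Section 4, which is not needed for Theorem 1, uses the same idea to prove [2, Conjecture 11].

## 2. The proof

For a vertex $v$ and a vertex set $U$, let $d(v,U)$ be the number of arcs between $v$ and $U$, in either direction. Let $e(U)$ and $\Delta(U)$ be the number of arcs and the maximum degree of $D[U]$, with $\Delta(\varnothing)=0$. We write $U+v$ and $U-v$ for adding and deleting a vertex.

A vertex $v\notin U$ *fits* an acyclic set $U$ if $U+v$ is acyclic. If $v$ does not fit $U$, then $d(v,U)\ge2$.

**Proposition 3.** *Let $k,s\ge 1$. If $\Delta(D)<2k$ and $|V(D)|\le ks$, then $V(D)$ can be partitioned into $k$ acyclic sets of size at most $s$.*

**Proof.** Fix $s$, and call an acyclic set of size at most $s$ a *class*. We use induction on $k$. If $k=1$, then $D$ has no cycle, so let $k\ge2$.

A *partial colouring* is a partition of $V(D)$ into classes $V_1,\dots,V_a$ and a set $B$ such that, with $b=k-a$,
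$$
1\le a\le b+1\qquad\text{and}\qquad \Delta(B)<2b .
$$
These conditions imply $1\le b<k$.

**Step 1: cut.** We show that a partial colouring exists. Write $k=a+b$ with $|a-b|\le1$, and choose a partition $V(D)=A\cup B$ minimizing $b\,e(A)+a\,e(B)$. If some $v\in A$ had $d(v,A)\ge2a$, then $d(v,B)<2b$, and moving $v$ to $B$ would decrease this sum. Hence $\Delta(A)<2a$, and likewise $\Delta(B)<2b$. Since $|A|+|B|\le as+bs$, we may assume by symmetry that $|A|\le as$. By induction $A$ splits into $a$ classes, as required.

Now choose any partial colouring with $a$ minimum and, subject to that, with $|B|$ minimum. If $|B|\le bs$, then induction splits $B$ into $b$ classes and we are done. So suppose that $|B|>bs$. Then some class, say $V_1$, has fewer than $s$ vertices.

**Step 2: shift.** Start a list with $V_1$. As long as some unlisted class contains a vertex that fits a listed class, append such a class. Renumber so that the final list is $V_1,\dots,V_j$. Then the following holds.

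> $(*)$ If $i\le j$ and a vertex $v\notin V_1\cup\dots\cup V_i$ fits $V_i$, then $V_1\cup\dots\cup V_i\cup\{v\}$ splits into $i$ classes.

Indeed, put $v$ into $V_i$. If $i>1$, take out a vertex of the original $V_i$ that fits an earlier class, and repeat with that vertex and that class. The index decreases each time, so the process ends at $V_1$, which has room.

By $(*)$ and the minimality of $|B|$, no vertex of $B$ fits a listed class. Neither does any vertex of an unlisted class, since the list cannot be extended. Thus each vertex of $B'=V(D)\setminus(V_1\cup\dots\cup V_j)$ is joined to the listed classes by at least $2j$ arcs, and so $\Delta(B')<2(k-j)$. Hence $V_1,\dots,V_j,B'$ is a partial colouring. The minimality of $a$ gives $j=a$.

**Step 3: count.** Let $W=V_a$. Call $x\in W$ *movable* if it fits one of $V_1,\dots,V_{a-1}$. Then
$$
d(x,W\cup B)\le
\begin{cases}
2k-1\le 4b+1&\text{if $x$ is movable,}\\
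2k-1-2(a-1)=2b+1&\text{otherwise.}
\end{cases}
\tag{1}
$$
Call an arc between $W$ and a vertex $y\in B$ *vital* if it lies on a directed cycle in $W+y$. If $d(x,W)\ge1$, then one of the arcs counted in (1) is not vital. If $d(x,W)=0$, then the vital arcs at $x$ come in opposite pairs, so their number is even. In either case,
$$
x\text{ meets at most $4b$ vital arcs, and at most $2b$ if $x$ is not movable.}\tag{2}
$$

Give a vital arc weight $1$ if its end in $W$ is movable, and weight $2$ otherwise. By (2), the total weight is at most $4bs<4|B|$. So some $y\in B$ meets weight at most $3$. Either the vital arcs entering $y$ or those leaving $y$ therefore have total weight at most $1$.

By Step 2, $y$ does not fit $W$, so $W+y$ contains a directed cycle. Every such cycle enters and leaves $y$ along vital arcs. Hence all these cycles share an arc of weight $1$. Its end $x\in W$ is movable, and $W-x+y$ is acyclic.

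Replace $W$ by $W-x+y$, and use $(*)$ to absorb $x$ into the earlier classes. This gives a partial colouring with $B-y$ in place of $B$, contradicting the minimality of $|B|$. ∎

**Proof of Theorem 1.** We may assume that $D$ is nonempty. Write $|V(D)|=ks-p$ with $0\le p<k$. Add $p$ new vertices, joined to one another in both directions. By Proposition 3, the resulting digraph splits into $k$ acyclic sets, each of size exactly $s$. Each set contains at most one new vertex. Delete the new vertices. ∎

**Proof of Corollary 2.** The complement $D$ of $G$ has $\Delta(D)\le 2(n-1)-(2n-2k-1)=2k-1$. By Theorem 1, it splits into $k$ acyclic sets of size $s$. Order each set so that its arcs in $D$ all point forward. Then all backward arcs belong to $G$, and they form a transitive tournament. ∎

## 3. Comparison with earlier proofs

**The original proof [2].** Steps 2 and 3 are simple forms of Claims 1, 2, 4(a) and 5 there. The inequality $a\le b+1$, used in the first line of (1), makes the following parts unnecessary:

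- the outer induction on the number of arcs;
- terminal classes, and the strengthened induction hypothesis that refers to them;
- the exchange involving two vertices of $B$ in Claim 4(b);
- the whole second count, with its solo edges, the sets $B'$, $I$ and $J$, and Claims 6 and 7.

**The proof through [1] and [4].** That route has three stages.

1. It passes to an undirected graph by optimizing a feedback arc set.
2. It maximizes $s\,e(X,Y)-|X||Y|$ over cuts with nonempty sides. Estimating the effect of moving a whole independent set across the cut gives bounds that depend on the remainders of $|X|$ and $|Y|$ modulo $s$.
3. If the remainders are nonzero, it builds a special class that corrects both remainders and also lowers the excessive degrees. This takes three greedy constructions and a separate exchange lemma.

Our proof works in the digraph itself, so the first stage disappears. Our cut is analysed by moving one vertex, and the sizes of its sides need not be controlled. There are no remainders to track and no special class to build. In their place we use the shift $(*)$ and one count. The papers [2] and [4] also give fast algorithms, whereas I make no claim about running time.

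For the undirected theorem alone, the argument is shorter still. Use independent sets as classes, and replace the degree thresholds $2k,2a,2b,2j$ by $k,a,b,j$. A vertex of $W$ then has at most $2b$ neighbours in $B$, and at most $b$ if it is not movable. With weights $1$ and $2$ on the edges between $W$ and $B$, the total weight is at most $2bs<2|B|$. So some $y\in B$ has just one neighbour in $W$, and that neighbour is movable.

## 4. The multigraph conjecture

In a multigraph, two parallel edges form a cycle.

**Theorem 4.** *Every loopless multigraph with maximum degree at most $2k-1$ has an equitable partition into $k$ sets that induce forests.*

This is [2, Conjecture 11], where it is stated for multiplicities at most two. Tiling results for multigraphs of large order appear in [3]. For simple graphs, Theorem 4 is the equitable vertex arboricity conjecture of Wu, Zhang and Li, recently proved by Niu and Zhang [10] with a considerably longer argument; see also [5]. I know of no earlier proof of the full multigraph statement. The arrows between classes used below are taken from [10, Section 3].

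**Proof.** We may assume that all multiplicities are at most two, since deleting further copies of an edge does not change which sets induce forests. As before, after adding a clique with doubled edges, it suffices to prove Proposition 3 with "acyclic" meaning "inducing a forest".

The base case, Steps 1 and 2, and the bounds (1) and (2) hold with edges in place of arcs and cycles in place of directed cycles. We refine two choices and change the weights.

*The partial colouring.* After minimizing $a$ and then $|B|$, minimize $\sum_i e(V_i)$. Again suppose that $|B|>bs$ and $|V_1|<s$. For distinct classes, write $U\to U'$ if some vertex of $U$ has a neighbour in $U$ but none in $U'$.

No arrow enters $V_1$, since moving such a vertex to $V_1$ would decrease $\sum_i e(V_i)$. The arrows also form no directed cycle. Otherwise, moving one such vertex along each arrow of the cycle would preserve the class sizes, keep every class a forest, and decrease the sum.

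*The list.* In Step 2, among the classes eligible to be appended, always choose one that receives no arrow from another eligible class. This is possible because the arrows form no directed cycle. As before, all $a$ classes get listed. Put $W=V_a$.

Let $x\in W$ have a neighbour in $W$. We claim that $x$ has at least $a-1$ edges to the other classes. This is clear if $x$ has a neighbour in each of them. Otherwise, let $i<a$ be the largest index with $d(x,V_i)=0$. Then $W\to V_i$. Hence $i\ge2$, and $W$ was not eligible when $V_i$ was appended. So $x$ fits none of $V_1,\dots,V_{i-1}$, and its number of edges to the other classes is at least
$$
2(i-1)+(a-1-i)\ge a-1 .
$$
This proves the claim. It follows that
$$
d(x,B)\le (2k-1)-1-(a-1)=2b+a-1\le3b. \tag{3}
$$

*The weights.* Give a vital edge with end $x\in W$ the weight

- $3$, if $x$ is not movable;
- $2$, if $x$ is movable and has a neighbour in $W$;
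- $3/2$, if $x$ is movable and has no neighbour in $W$.

Edges of weight $3/2$ come in parallel pairs. By (2) and (3), each $x\in W$ meets weight at most $6b$. Since $|B|>bs$, some $y\in B$ meets weight less than $6$.

Suppose first that $y$ meets a pair of edges of weight $3/2$, and let $x$ be their other end. The remaining weight at $y$ is less than $3$, so $y$ meets at most one further vital edge.

Suppose instead that all vital edges at $y$ have weight at least $2$. As $y$ does not fit $W$, there are exactly two of them. One has weight $2$; let $x$ be its end in $W$.

In both cases $x$ is movable, and at most one vital edge at $y$ avoids $x$. Thus $W-x+y$ induces a forest. Absorbing $x$ by $(*)$ contradicts the minimality of $|B|$. ∎
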